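\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ag}{\mathrm{ag}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{ithm}{Theorem}
\newtheorem{iconj}[ithm]{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Rational points on modular curves: the optimal parameterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Derickx, Hashimoto, Najman and Shnidman state that, conditional on conjectures of Zywina, the adelic Galois images of non-CM elliptic curves over $\Q$ are parameterized by $160$ modular curves, and that this is optimal. We show that one of their curves is redundant and that four are missing. Under the same hypothesis $163$ curves suffice, and exactly $46$ $j$-invariants have a Galois image that lies in no infinite family. Unconditionally, at least $163$ curves are needed. We also extend the parameterization to all number fields of any given degree, assuming only a uniform bound on the adelic index, which is necessary.
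\end{abstract}
\maketitle

\section{Introduction}

Mazur's Program B \cite{Maz77} asks for a classification of the images $G_E\leq \GL_2(\Zhat)$ of the Galois representations of elliptic curves, and with it a description of the rational points on all modular curves $X_G$. Over $\Q$, Zywina \cite{Zyw22} showed conditionally that the groups $G_E$ fall into finitely many families of twists. Derickx, Hashimoto, Najman and Shnidman \cite{DHNS} sought the least number of such families, and gave the answer $160$. We show that the answer is $163$.

\subsection{Parameterization}
Let $E/\Q$ be non-CM. We say that an open subgroup $M\leq\GL_2(\Zhat)$, or the curve $X_M$, \emph{parameterizes} $E$ if a conjugate of $G_E$ is normal in $M$ with abelian quotient. For fixed $M$, all such $G_E$ are twists $K^\chi$ of a single group $K$. Up to a quadratic twist, $\chi$ is read off from the fiber of $X_K\to X_M$ over the point given by $E$ \cite[\S3]{DHNS}.

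Write $G^{\ag}$ for Zywina's agreeable closure of $G$, and $J_{\rm exc}$ for the set of $77$ $j$-invariants in \cite[Table 1]{DHNS}. Our hypothesis is Conjecture 4.7 of \cite{DHNS}, which combines the following two statements.

\begin{iconj}[Zywina]\label{conj}
Let $E/\Q$ be non-CM.
\begin{enumerate}
\item[(a)] If $\ell>13$ and $E$ has no rational $\ell$-isogeny, then $\rho_{E,\ell}$ is surjective.
\item[(b)] If $X_{G_E^{\ag}}(\Q)$ is finite, then $j(E)\in J_{\rm exc}$.
\end{enumerate}
\end{iconj}

Let $M_1,\dots,M_{160}$ be the groups in \cite[Tables 2 and 4]{DHNS}. Theorem 2 of that paper asserts that, under Conjecture \ref{conj}, they parameterize every non-CM $E/\Q$. They do not parameterize the five $j$-invariants in Table \ref{tab:new}, which defines four further groups.

\begin{table}[h]
\begin{tabular}{llll}
\toprule
$i$ & $M_i$ & $j(E)$ & index of $G_E$\\
\midrule
161 & $M_{16}\cap M_{21}$ & $-2^2 3^2$,\quad $-3^3\,37^3\,47/2^{10}$ & 80\\
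162 & $M_{38}\cap M_{21}$ & $-2^6\,5^4\,19^3\,263\cdot 5113^3/7^{20}$ & 80\\
163 & $G_E^{\ag}$ & $3^3\,5\cdot 7^5/2^7$ & 224\\
164 & $G_E^{\ag}$ & $-2^9 3^3$ & 24\\
\bottomrule
\end{tabular}
\caption{The four missing families.}\label{tab:new}
\end{table}

\begin{ithm}\label{thm:main}
Let $\mathcal I=\{1,\dots,164\}\smallsetminus\{91\}$.
\begin{enumerate}
\item[(a)] Assume Conjecture \ref{conj}. Every non-CM $E/\Q$ is parameterized by one of the $163$ curves $X_{M_i}$ with $i\in\mathcal I$.
\item[(b)] Unconditionally, any set of modular curves that parameterizes every non-CM $E/\Q$ has at least $163$ members. The curve $X_{M_{91}}$ parameterizes no elliptic curve, and each other $X_{M_i}$ with $i\leq138$ parameterizes infinitely many $j$-invariants.
\end{enumerate}
\end{ithm}

Call $j(E)$ \emph{rigid} if no modular curve with infinitely many rational points parameterizes $E$. In the language of \cite{DHNS}, this says that the stack $\mathcal X_{G_E}$ is twist isolated.

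\begin{ithm}\label{thm:rigid}
The $41$ $j$-invariants of \cite[Table 2]{DHNS} and the five of Table \ref{tab:new} are rigid. Assuming Conjecture \ref{conj}, there are no others.
\end{ithm}

A rigid $j$-invariant is twist isolated in the sense of \cite{DHNS}, so the list of $41$ in their Theorem 3 is also incomplete.

\subsection{Number fields}
Over a number field $F\neq\Q$ an abelian twist of a modular curve need not be modular, and \cite[\S1.5]{DHNS} names this as an obstacle to extending the theory. We get around it by replacing the base curve with a variety over $\Q$ whose rational points see only the cyclotomic twists.

A \emph{triple} $(H,M,A)$ consists of open subgroups $H\trianglelefteq M$ of $\GL_2(\Zhat)$ and a finite abelian group $A\supseteq M/H$. Let $\overline A$ be the quotient of $A$ by the image of $-I$. Away from $j=0,1728,\infty$, the cover $X_H\to X_M$ induces an $\overline A$-torsor $Y$. Put
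\[
Z_F=(\Res_{F/\Q}Y_F)/\overline A .
\]
A point $v\in Z_F(\Q)$ determines a point of $X_M(F)$, hence a value $j(v)\in F$. Its fiber in $\Res_{F/\Q}Y_F$ determines a character $\psi_v\colon\Gal_\Q^{\rm ab}=\Zhat^\times\to\overline A$. Let $D_F\leq\Zhat^\times$ be the image of $\Gal_F$.

\begin{ithm}\label{thm:nf}
For each $d\geq1$ the following are equivalent.
\begin{enumerate}
\item[(a)] The index of $G_E$ is bounded as $E$ ranges over non-CM curves over all fields of degree $d$.
\item[(b)] There is a finite list of triples with the following property. For every $F$ of degree $d$ and every non-CM $E/F$, there are a triple in the list, a point $v\in Z_F(\Q)$ with $j(v)=j(E)$, and a lift $\psi\colon\Zhat^\times\to A$ of $\psi_v$, such that $G_E$ is conjugate to
\[
\{g\in M:\det g\in D_F,\ gH=\psi(\det g)\}.
\]
\end{enumerate}
\end{ithm}

For $F=\Q$ the variety $Z_F$ is an open subset of $X_M$, and we recover the notion above. Turcas \cite[Corollary 1.6]{Tur} has deduced (a) for all $d$ from the weak Bombieri--Lang conjecture, so that conjecture also gives (b).

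\subsection{Discussion}
We do not remove the hypothesis from Theorem \ref{thm:main}(a). Proofs of the Bombieri--Lang conjecture and of a very large bound in Serre's uniformity question have been announced (see \cite[\S1.4]{Tur}). They would make Theorem \ref{thm:nf}(b) unconditional, but would not determine the list. We do not use them.

The omissions in \cite{DHNS} appear to come from its Proposition 3.5(8), which replaces $G$ by $G^{\ag}$ when testing whether $\mathcal X_G\to\mathcal X_H$ is abelian. A tower of two abelian covers need not be abelian: take $G=K_9$ from their Table 4 and $H=\GL_2(\Zhat)$. We therefore decide afresh, for each $j\in J_{\rm exc}$, whether it is rigid. Their theorem on geometric explanations remains valid (Remark \ref{rem:explained}).

\subsection{Relation to recent work}
The framework and the $138$ families with infinite base are due to Zywina \cite{Zyw22} and to \cite{DHNS}. The indices $80$ and $224$ already appear in Zywina's computations and in a table of Mayle and Rouse \cite{MR}, and the curve of index $224$ is Sutherland's \cite{Sut}. The redundancy of $M_{91}$ follows from an example of Daniels and Gonz\'alez-Jim\'enez \cite{DGJ}. Such failures of Hilbert irreducibility were also studied in \cite{RZB,SZ,Chi}. The commutator forms of Section \ref{sec:ent} are classical; compare Anderson \cite{And}. Theorem \ref{thm:nf} builds on Zywina's description of $G_E$ over number fields \cite{Zyw25}.

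\subsection{Outline}
Section \ref{sec:def} lists the results we quote, and Section \ref{sec:ent} gives a criterion for computing commutator subgroups one prime at a time. Sections \ref{sec:rigid} and \ref{sec:other} treat the $46$ rigid and the $31$ remaining elements of $J_{\rm exc}$. The last two sections prove the theorems.

\section{Definitions, conventions and notation}\label{sec:def}

Until Section \ref{sec:nf}, elliptic curves are non-CM and defined over $\Q$ unless stated otherwise, and open subgroups of $\GL_2(\Zhat)$ have surjective determinant. We identify a subgroup of $\GL_2(\Z_\ell)$ with its preimage in $\GL_2(\Zhat)$ when convenient.

Put $n(M)=[\SL_2(\Zhat):[M,M]]$. By Kronecker--Weber,
\[
W_E:=G_E\cap\SL_2(\Zhat)=[G_E,G_E],
\]
so $n(E):=n(G_E)$ is the index of $G_E$. If $M'\leq M$, then $n(M)\mid n(M')$. We write $M'\preceq M$ if $M'$ is conjugate to a subgroup of $M$ and $n(M')=n(M)$. Thus $M$ parameterizes $E$ if and only if $G_E\preceq M$. We always have $M\preceq M^{\ag}$.

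The \emph{type} of $M$ is $(S,n,g)$, where $n=n(M)$, $g$ is the genus of $[M,M]$, and $S$ is the set of odd primes dividing the level of $[M,M]$. If $M$ is agreeable, $S$ is also the set of odd primes dividing the level of $M$, or of $M\cap\SL_2(\Zhat)$. This is because $[\GL_2(\Z_\ell),\SL_2(\Z_\ell)]=\SL_2(\Z_\ell)$ for odd $\ell$.

\subsection{Computations that we quote}
\begin{enumerate}
\item[(C1)] (\cite{Zyw22}, \cite[\S6]{DHNS}) If $X_M(\Q)$ is infinite, then $M\preceq M_i$ for some $i\leq138$. These $M_i$ are agreeable, have infinitely many rational points, and are pairwise incomparable under $\preceq$. Their types can be read from the labels of the groups $K_i$ in \cite[Table 4]{DHNS}, since $K_i\cap\SL_2(\Zhat)=[M_i,M_i]$.
\item[(C2)] (\cite[Table 2]{DHNS}) For each of the $41$ $j$-invariants listed there, $G_E^{\ag}$ is the stated group $M_i$ and $G_E$ has the stated genus.
\item[(C3)] The adelic indices in \cite[Table 1]{MR}, and the index $36$ for $j=-216$ \cite[864.e1]{LMFDB}.
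\end{enumerate}
We also use the classifications of mod $\ell$ and $\ell$-adic images in \cite{Zyw15,RZB,SZ,RSZB}.

\subsection{Some modular curves}
Let $B(\ell)$, $N(\ell^m)$, $N_s(\ell)$ and $S_4(5)$ be the groups of $X_0(\ell)$, $X_{\rm ns}^+(\ell^m)$, $X_{\rm sp}^+(\ell)$ and $X_{S_4}(5)$. We write $a\sim b$ for equality modulo squares, so the discriminant satisfies $\Delta\sim j-1728$. The following parameterizations are standard; see \cite{Zyw15,SZ}.
\begin{align*}
B(2)&:\ j=(t+16)^3/t,\quad \Delta\sim t(t+64);\\
N(4)&:\ j=-4s^3(s+8); & N(8)&:\ s=64(x+1)/(x^2-2)^2-8;\\
N(3)&:\ j=\gamma^3; & M_{66}&:\ \gamma=x^3+9x-6;\\
S_4(5)&:\ j=u^3(u^2+5u+40),\quad \Delta\sim u-3.
\end{align*}
When $j=\gamma^3$ we put $\delta=(\gamma+6)^2+108$, so that $\Delta\sim(\gamma-12)\delta$. The mod $3$ image lies in $N_s(3)$ if $\delta\sim1$, and is all of $N(3)$ otherwise. Since $\delta$ is a norm from $\Q(\sqrt{-3})$, it is positive and has even valuation at every prime $p\equiv2\pmod 3$.

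By \cite{DD}, the $2$-adic representation is surjective unless $E$ has a $2$-isogeny, or $\Delta\sim\pm1,\pm2$, or $j=-4s^3(s+8)$. The last case forces $j\leq1728$.

In this notation $M_{21}=S_4(5)$, and $M_{16}$ and $M_{38}$ are the subgroups of $N(4)$ defined by $\Delta\sim-1$ and $\Delta\sim-2$. The group $M_{71}$ is Elkies's group of level $9$ \cite{Elk}. Further,
\begin{gather*}
M_{29}=B(2)\cap N(3),\quad M_{91}=N(3)\cap S_4(5),\quad M_{92}=N(3)\cap B(5),\\
M_{93}=N(3)\cap N(5),\quad M_{94}=N(3)\cap N_s(5),\quad M_{124}=N(4)\cap S_4(5),\\
M_{125}=N(3)\cap N(7),\quad M_{130}=N(8)\cap N(3),\quad M_{138}=N(4)\cap M_{66}.
\end{gather*}

When we say that a specific curve has no $\ell$-isogeny, this is the following short check. Mazur's theorem \cite{Maz78} reduces to $\ell\in\{2,3,5,7,13\}$. On $X_0(\ell)$ we have $j=f(h)/h$, with $f\in\Z[h]$ monic and $f(0)$ a power of $\ell$. The denominator of $j$ then leaves only a few candidates for $h$.

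\section{Entanglements}\label{sec:ent}

Let $G_\ell$ be the $\ell$-adic image of $E$. Put $P_\ell=\Z_\ell^\times G_\ell$, $W_\ell=[P_\ell,P_\ell]$ and $P=\prod_\ell P_\ell$. We call $E$ \emph{unentangled} if $W_E=\prod_\ell W_\ell$, that is, if $P$ parameterizes $E$.

Under $N(\ell)$ with $\ell$ odd, or under $N_s(5)$, the module $\mathfrak{sl}_2(\F_\ell)$ is a sum $\mathfrak c\oplus\mathfrak c^\perp$ of irreducibles of dimensions $1$ and $2$. Suppose $P_\ell$ reduces onto $N(\ell)$. By Schur--Zassenhaus, either $P_\ell=N(\ell)$, or $P_\ell\leq N(\ell^2)$, or $P_\ell$ lies in the index $\ell$ subgroup $N'(\ell)$ whose kernel of reduction from level $\ell^2$ is generated by $\mathfrak c^\perp$ and the scalars. We have $N'(3)=M_{66}$.

\begin{lemma}\label{lem:tate}
Suppose that $v_r(j)=-e<0$ for a prime $r$, and that $E$ has no $\ell$-isogeny.
\begin{enumerate}
\item[(a)] If $\ell\nmid e$, and $\ell\neq r$ or $\ell\geq5$, then $P_\ell=\GL_2(\Z_\ell)$.
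\item[(b)] If $\ell\neq r$, $\ell^m\,\|\,e$, and every orbit of $P_\ell$ on $\mathbb P^1(\F_\ell)$ has at least $3$ elements, then $P_\ell$ contains $\Gamma(\ell^m):=\ker(\SL_2(\Z_\ell)\to\SL_2(\Z/\ell^m))$.
\item[(c)] If $\ell=5\neq r$, $5\,\|\,e$, $r^4\not\equiv1\pmod{25}$, and $P_5$ reduces onto $N_s(5)$, then $P_5=N_s(5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a quadratic twist, $E$ is a Tate curve at $r$. For $\ell\neq r$, the group $P_\ell$ then contains $\mat1e01$ and an element $\mat r*01$.

In (a) with $\ell\neq r$, two transvections fixing distinct lines modulo $\ell$ generate $\SL_2(\Z_\ell)$. If $\ell=r\geq5$, the mod $\ell$ image is irreducible of order divisible by $\ell$. So it is surjective, and then so is the $\ell$-adic image. For (b), three nilpotents with distinct kernels span $\mathfrak{sl}_2(\F_\ell)$, so the conjugates of $\mat1e01$ generate $\Gamma(\ell^m)$. In (c), $\mat1e01$ and $\mat r*01^4$ give a Borel subalgebra in the kernel of reduction from level $25$. It lies in neither $\mathfrak c$ nor $\mathfrak c^\perp$.
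\end{proof}

For the rest of this section, assume:
\begin{equation}\tag{$*$}
\text{for odd $\ell$, the group $P_\ell$ is $\GL_2(\Z_\ell)$, $M_{71}$, $S_4(5)$, $N_s(5)$, or $N(\ell)$ with $\ell\leq11$.}
\end{equation}
In the last two cases we call $\ell$ a \emph{Cartan prime}. Taking coinvariants of $\mathfrak{sl}_2(\F_\ell)$ shows that $W_\ell^{\rm ab}$ is cyclic for odd $\ell$. It is trivial for $\GL_2(\Z_\ell)$ with $\ell\geq5$. It has order $3$ for $\GL_2(\Z_3)$, $M_{71}$ and $S_4(5)$, order $20$ for $N_s(5)$, and order $\ell(\ell+1)$ for $N(\ell)$.

Thus each $W_\ell$, including $W_2$, has at most one quotient of order $3$. When there is one, it is cut out over $\Q^{\rm ab}$ by an $S_3$-extension $L_\ell/\Q$. Here $L_2=\Q(E[2])$. The field $L_3$ is the splitting field of $x^3+9x-6-\gamma$ if $P_3=N(3)$, and of $x^3-j$ otherwise. For $\ell\geq5$, the field $L_\ell$ lies in the field of the projective mod $\ell$ representation.

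Let $V=\Q^\times/\Q^{\times2}$, and let $V_\ell\leq V$ be the group of quadratic characters of $P_\ell/\Z_\ell^\times$. A nonzero conjugation-invariant homomorphism $\phi\colon W_\ell\to\F_2$ defines a nonzero alternating form $\phi([g,h])$. We regard it as an element $\omega_\phi\in\bigwedge^2V_\ell$. At a Cartan prime there is exactly one such form,
\[
\omega_\ell=\epsilon_\ell\wedge\ell^*,\qquad \ell^*=(-1)^{(\ell-1)/2}\ell,
\]
where $\epsilon_\ell$ cuts out the Cartan subgroup. In particular $\omega_3=\delta\wedge(-3)$.

\begin{lemma}\label{lem:ent}
Assume $(*)$. Then $E$ is unentangled if both of the following hold.
\begin{enumerate}
\item[(i)] The fields $L_\ell$ are distinct, and no three have the same quadratic subfield.
\item[(ii)] No nonempty sum of distinct forms $\omega_\ell$ is zero or equals a form $\omega_\phi$ coming from $W_2$.
\end{enumerate}
Condition (ii) holds if no nonempty sum of distinct $\omega_\ell$ is zero and $V_2\cap U=1$, where $U$ is generated by the $\ell^*$ for the Cartan primes $\ell$.
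\end{lemma}

\begin{proof}
The group $W_E$ surjects onto each $W_\ell$, and no two $W_\ell$ have a common nonabelian simple quotient. Suppose $W_E\neq\prod W_\ell$. By Goursat's lemma there are a prime $q$ and homomorphisms $\phi_\ell\colon W_\ell\to\F_q$, at least two of them nonzero, whose sum vanishes on $W_E$. By the list of abelianizations, $q\leq3$.

Let $q=3$. The space of such relations is stable under conjugation, so we may assume that the $L_\ell$ involved have the same quadratic subfield $F$. By (i) there are exactly two of them. Their cubic characters of $\Gal_F$ give a nontrivial character that factors through $\Gal(\Q^{\rm ab}/F)$. It is both fixed and inverted by $\Gal(F/\Q)$, which is impossible.

Let $q=2$. The $\phi_\ell$ with $\ell$ odd are invariant, hence so is $\phi_2$. Evaluating the relation on commutators contradicts (ii).

For the last assertion, pass to $\bigwedge^2(V/U)$. This kills each $\omega_\ell$ and is injective on $\bigwedge^2V_2$.
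\end{proof}

If $P_2$ is $\GL_2(\Z_2)$ or $N(8)$, then $V_2=\langle-1,2,\Delta\rangle$, since $n(P_2)$ is twice the index of $P_2$.

\section{Rigid \texorpdfstring{$j$}{j}-invariants}\label{sec:rigid}

\begin{lemma}\label{lem:new}
Each curve in Table \ref{tab:new} has the stated index and is parameterized by the stated group.
\end{lemma}

\begin{proof}
The indices in rows 161, 163 and 164 are given by (C3). We have $n(M_{16})=n(M_{38})=16$, and the commutator subgroup of $S_4(5)$ has index $5$ in $\SL_2(\Z_5)$. Hence $n(M_{161})=n(M_{162})=80$. The two $j$-invariants of row 161 arise from $(s,u)=(1,-1)$ and $(-111/8,-37/4)$. Both have $\Delta\sim u-3\sim-1$, so $G_E\preceq M_{161}$.

The $j$-invariant of row 162 arises from $s=194294/7^5$ and $u=-25565/7^4$. Here $u-3=-2^{15}/7^4$, so $G_E\leq M_{162}$. The curve has no isogenies, and we apply Lemma \ref{lem:tate} with $r=7$ and $e=20$. It gives $P_\ell=\GL_2(\Z_\ell)$ for $\ell\neq2,5$.

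Inertia at $263$ gives an element of order $3$ modulo $5$. The mod $5$ image is then all of $S_4(5)$ by \cite[Theorem 1.4]{Zyw15}, and so $P_5=S_4(5)$. Also $P_2\supseteq\Gamma(4)$. The group $M_{38}/\Z_2^\times\Gamma(4)$ has order $12$. The image of $P_2$ in it has an element of order $3$ and surjects onto $\Z_2^\times/\Z_2^{\times2}$, so $P_2=M_{38}$.

There are no Cartan primes, and $L_2,L_3,L_5$ contain $\sqrt{-2},\sqrt{-3},\sqrt5$ respectively. By Lemma \ref{lem:ent}, $P=M_{162}$ parameterizes $E$.
\end{proof}

\begin{proposition}\label{prop:rigid}
The $46$ $j$-invariants of Theorem \ref{thm:rigid} are rigid. The $26$ groups $[M_i,M_i]$ with $139\leq i\leq164$ are pairwise non-conjugate.
\end{proposition}

\begin{proof}
By (C2) and (C3), the types of $M_{139},\dots,M_{160}$ are as follows. A dot stands for an index that we do not need.
\begin{center}\small
\begin{tabular}{ll}
\toprule
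$S$ & $i\colon(n,g)$\\
\midrule
$\emptyset$ & $146\colon(\cdot,7)$\\
$\{3\}$ & $139,140\colon(24,1)$;\ $141\colon(128,1)$;\ $142\colon(96,5)$;\ $158\colon(216,14)$\\
$\{5\}$ & $143\colon(192,5)$;\ $148\colon(\cdot,19)$;\ $152\colon(240,15)$;\ $156\colon(\cdot,9)$;\ $157\colon(120,6)$\\
$\{3,5\}$ & $145\colon(160,4)$;\ $150\colon(384,9)$;\ $153\colon(576,17)$;\ $159\colon(120,7)$;\ $160\colon(864,33)$\\
$\{7\}$;\ $\{3,7\}$ & $154\colon(768,21)$;\ $155\colon(768,21)$\\
$\{11\}$;\ $\{13\}$ & $147\colon(480,16)$;\ $151\colon(\cdot,10)$\\
$\{17\}$;\ $\{37\}$ & $144\colon(576,17)$;\ $149\colon(2736,97)$\\
\bottomrule
\end{tabular}
\end{center}
By (C1), a non-rigid curve has the type of some $M_k$ with $k\leq138$. No such $M_k$ has $n=80$ or $224$, and comparing types leaves only the rows $146$, $139$, $140$ and $164$. For row $146$ the candidates are $M_{105}$ and $M_{116}$. They have index $48$, so cannot contain $M_{146}=G_E^{\ag}$, of index $64$. The other three rows have $n=24$, so the only candidate is $M_7=N_s(3)$. But $j$ is not a cube in rows $139$ and $140$, and $\delta=432\not\sim1$ in row $164$. This proves rigidity.

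The four dots stand for multiples of $64$, $75$, $100$ and $91$, the indices of the corresponding $M_i$. So the types separate the $26$ groups, except possibly within $\{161,162\}$ and $\{139,140,164\}$. By \cite[Table 4]{DHNS}, $-I$ lies in $[M_{38},M_{38}]$ but not in $[M_{16},M_{16}]$. This separates $162$ from $161$. The reduction of $W_E$ modulo $3$ is a $2$-group exactly when $j$ is a cube, which separates $164$ from $139$ and $140$. Finally, $j=-2^{10}3^35$ lies on $X_{\rm ns}^+(4)$ with $s=12$, whereas $j=-2^{10}3^4$ has surjective $2$-adic representation. So the groups $W_2$ in rows $139$ and $140$ have different indices.
\end{proof}

\section{The remaining exceptional \texorpdfstring{$j$}{j}-invariants}\label{sec:other}

\begin{proposition}\label{prop:other}
Assume Conjecture \ref{conj}(a). None of the other $31$ elements of $J_{\rm exc}$ is rigid.
\end{proposition}

We treat $8$, $10$, $7$ and $6$ of them in the four subsections below. The conjecture is used only in the last one.

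\subsection{Eight values with known index}\label{ss:known}
In each row below, $E$ gives a rational point on $X_{M_i}$, and $n(E)=n(M_i)$ by (C3). So $M_i$ parameterizes $E$.
\begin{center}\small
\begin{tabular}{llll}
\toprule
$j$ & $n$ & $M_i$ & point\\
\midrule
$-2^33^3$,\ $2^{12}3^3$ & 36 & $M_{66}$ & $x=0,\ 3$\\
$-2^{12}3^75$ & 54 & $M_{71}$ & \cite{Elk}\\
$-2^35^4$ & 60 & $M_{24}=N_s(5)$ & parameter $0$ in \cite{Zyw15}\\
$2^{15}7^5$ & 84 & $M_{36}=N(7)$ & parameter $7/3$ in \cite{Zyw15}\\
$-2^63^323^3$ & 144 & $M_{138}$ & $x=-6$, $s=46$\\
$2^{12}$,\ $2^{12}211^3$ & 288 & $M_{92}$ & $j=(h^2+10h+5)^3/h$ with $h=1,\ 125$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Ten values with a \texorpdfstring{$2$}{2}-isogeny}\label{ss:two}
These form five $2$-isogenous pairs, with parameters $t$ and $2^{12}/t$, where
\[
t=1,\qquad (4/3)^3,\qquad -(6/5)^6,\qquad -(7/4)^6,\qquad -(31/4)^4.
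\]
We parameterize one curve in each pair by a subgroup of $B(2)$ with infinitely many rational points. Conjugating by the isogeny then handles the other.

Let $\Omega$ be the field of modular functions of $2$-power level over $\Q(\mu_{2^\infty})$. Its Galois group over $\Q(j)$ is $\GL_2(\Z_2)/\{\pm I\}$, so each intermediate field has a group containing $-I$. The group of $\Q(t)$ is the pro-$2$ group $B(2)$. Write $t=16(\kappa-\kappa^{-1})^2$, where $\kappa$ is Jacobi's modulus. Classically, $\Omega$ contains $\kappa^{1/4}$, $(1-\kappa^2)^{1/8}$ and $\sqrt{1+\kappa}$. It follows that $\Omega$ contains $t^{1/8}$, and that the following functions are squares in $\Omega$.
\begin{itemize}
\item With $t=z^4$: the functions $z^2\pm4z+8$. Suitable square roots of them have sum $4\sqrt{1+\kappa}$.
\item With $t=-w^2$ and $y^2=8+w$: the functions $8\pm w$ and $4\pm y$. Indeed, if $\sigma^4=\sqrt{-1}\,\kappa$, we may take $w=4(\sigma^4+\sigma^{-4})$ and $y=2(\sigma^2+\sigma^{-2})$.
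\end{itemize}
The field $\Omega$ ramifies only at cusps and elliptic points. So its quadratic subextensions over $\Q(w)$ are generated by $-1,2,w,8\pm w$, and those over $\Q(y)$ by $-1,2,w,4\pm y$. If the five values at a rational point are independent in $V$, then $\pm G_2$ is the whole group of $\Q(w)$ or $\Q(y)$, by the Frattini argument.

The curve $E_t\colon Y^2=X(X^2+aX+b)$ with $a=t+64$ and $b=16a$ has parameter $t$. Its $4$-division field contains $\sqrt{-1}$, $\Delta^{1/4}$ and the roots of $X^4+aX^2+b$.

\smallskip\noindent\emph{The case $t=1$, $j=17^3$.} Here $n(E)=1152$ by (C3). Let $H$ be the group of $\Q(z)$, of index $12$. Over $\Q(z)$ the element $b(a^2-4b)$ is a square, so $X^4+aX^2+b$ has cyclic Galois group. This gives a character $\psi$ of $H$ that has order $4$ on $H\cap\SL_2$. The characters given by $z$ and $z^2\pm4z+8$ are independent on $H\cap\SL_2$. Thus $(H\cap\SL_2)/[H,H]$ has order at least $16$, and $n(H\cap N(3))\geq12\cdot16\cdot6=1152$. So $E$ is parameterized by $H\cap N(3)$, whose curve is the line $t=v^{12}$.

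\smallskip\noindent\emph{The case $t=(4/3)^3$, $j=2^631^3/3^6$.} Here $n(E)=144$ by (C3), while $n(M_{29})=72$. On $X_{M_{29}}$ we have $t=v^3$, $\delta\sim v^2-4v+16$ and $\Delta\sim v(v+4)\delta$. Let $M\leq M_{29}$ be defined by $v\sim v+4\sim3$. Its curve is a conic containing our point.

The two dihedral subfields of the $4$-division field mentioned above give the commutator forms $\Delta\wedge(-1)$ and $\Delta\wedge t$ of $B(2)$. On $M$ their sum $\Delta\wedge(-t)$ agrees with the form $\delta\wedge(-3)$ of $N(3)$. Hence a nonzero character of $[M_{29},M_{29}]$ vanishes on $[M,M]$. So $n(M)\geq144$, and $M$ parameterizes $E$.

\smallskip
In the other three cases $E$ has no isogeny of odd degree. Lemma \ref{lem:tate} gives $P_\ell=\GL_2(\Z_\ell)$ for $\ell\geq5$. It gives $P_3=N(3)$ in the next two cases, where $\delta\sim19$ and $\delta\sim57$, and $P_3=\GL_2(\Z_3)$ in the last. The only field $L_\ell$ is $L_3$, so condition (i) of Lemma \ref{lem:ent} holds.

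\smallskip\noindent\emph{The case $t=-(6/5)^6$, $j=-2^671^3179^3/(3^65^{12})$.} With $w=(6/5)^3$ we have $(w,8+w,8-w)\sim(30,95,5)$. So $\pm G_2$ is the group of $\Q(w)$. If (ii) failed, then $\omega_3=19\wedge(-3)$ would be a commutator form of this group, namely
\[
(64-w^2)\wedge\bigl(-2w(8-w)\bigr).
\]
A commutator form vanishes on abelian subgroups. The point $w=1$ has CM by $\Q(\sqrt{-7})$, so has abelian Galois image over that field. But there the form is $63\wedge(-14)=(-1)\wedge2\neq0$. Hence $E$ is unentangled, and $X_P$ is covered by the line $t=-v^6$.

\smallskip\noindent\emph{The case $t=-(7/4)^6$, $j=3^329^3599^3/(2^{24}7^6)$.} With $w=-(7/4)^3$ and $y=13/8$ we have $(w,4+y,4-y)\sim(-7,10,38)$. So $\pm G_2$ is the group of $\Q(y)$, and $-3\notin V_2$. Hence $E$ is unentangled. It is parameterized by $\pm G_2\cap N(3)$, of index $36$. The curve of this group is $y^2=v^3+8$, on which $(-7/4,13/8)$ has infinite order.

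\smallskip\noindent\emph{The case $t=-(31/4)^4$, $j=919425^3/496^4$.} There is no Cartan prime, so $E$ is unentangled. By \cite[Theorem 1.1]{RZB} and the remarks after it, $G_2$ has index $96$ and level $32$, and contains
\[
\alpha=\mat{-1}{-5}{0}{1},\qquad \beta=\mat1401,\qquad \tau=\mat{-1}{-1}{2}{1}.
\]
A direct calculation gives
\begin{equation}\label{eq:comm}
\alpha\tau\alpha^{-1}\tau^{-1}=-\mat{73}{32}{-16}{-7}\equiv-\mat{9}{-32}{-16}{57}=-\tau\beta\tau^{-1}\beta^{-1}\pmod{64}.
\end{equation}
Take the twist $Y^2=X(X^2+3927X-69632)$, whose odd bad primes are $17$ and $31$. The $2$-group $T=(G_2\cap\SL_2)/W_2$ is the Galois group of $\Q(E[2^\infty])\cap\Q^{\rm ab}$ over $\Q(\mu_{2^\infty})$, so it is generated by inertia at these two primes. Inertia at $31$ contributes at most $2$, since $31\equiv3\pmod4$. Inertia at $17$ is cyclic of order $4$ and contains $-I$.

If inertia at $17$ injected into $T$, there would be a character $\phi$ of $G_2$ with $\phi(-I)=-1$ and with $\phi^2$ cutting out $\Q(\sqrt{17})=\Q(E[2])$. Matrices congruent to $I$ modulo $64$ are squares of matrices congruent to $I$ modulo $32$, so $\phi$ would kill them. This contradicts \eqref{eq:comm}. Hence $\#T\leq4$ and $n(E)\leq384$.

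Let $M$ be the group of the field obtained from $\Q(y)$ by adjoining $\xi=\sqrt{4+y}$ and $\eta=\sqrt w$. It has index $48$, and its curve is $\eta^2=\xi^4-8\xi^2+8$. Our point is $(7/2,31/4)$. The Jacobian $Y^2=X^3+4X^2+2X$ has the point $(-1,1)$ of infinite order. The characters $-1,2,\eta,4-y$ of $M$ specialize to the independent classes $-1,2,31,-17$, and $M/G_2$ gives a fifth quadratic character. So $n(M)\geq48\cdot8=384$, and $M$ parameterizes $E$.

\subsection{Seven non-integral values}\label{ss:poles}
These are $j_0=-2^93^35^313\cdot71^3181^3/43^{11}$ and the cubes of the following six numbers. None has an isogeny. Let $r$ be the prime in the denominator.
\begin{center}\small
\begin{tabular}{llll}
\toprule
& $\gamma$ & $\delta$ & $p$\\
\midrule
$\gamma_1$ & $2^2\,5\cdot17\cdot5059/11^5$ & $v_7(\delta)=1$ & 3\\
$\gamma_2$ & $2^3\,3\cdot13\cdot167\cdot1151/11^5$ & $\delta\sim3$ & 7\\
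$\gamma_3$ & $-3\cdot5^2\,199\cdot809\cdot5059/61^5$ & $\delta\equiv5\pmod 8$ & 2\\
$\gamma_4$ & $3\cdot11\cdot107\cdot521/2^5$ & $\delta\sim613281^2+3\cdot2^{12}$ & 2\\
$\gamma_5$ & $-3\cdot29\cdot107\cdot199/2^5$ & $\delta\sim617433^2+3\cdot2^{12}$ & 2\\
$\gamma_6$ & $2^5\,3\cdot5\cdot31\cdot41\cdot47\cdot83\cdot293/23^8$ & $v_3(\delta)=3$, $\delta\in\Q_2^{\times2}$ & \\
\bottomrule
\end{tabular}
\end{center}
In every row $\delta\not\sim1$. In all seven cases $\Delta$ has odd valuation at some prime $\geq7$. For $j_0,\gamma_1,\gamma_2,\gamma_3$ we can take $r$. For $\gamma_4,\gamma_5,\gamma_6$, the number $\delta$ is a $2$-adic square, so $\delta\not\sim3$. Thus $\delta$ has odd valuation at a prime $\geq7$, and such a prime does not divide $\gamma-12$.

We first find $P$. Lemma \ref{lem:tate} gives $P_3=N(3)$ for the six cubes. It gives $P_\ell=\GL_2(\Z_\ell)$ whenever $\ell\nmid v_r(j)$, except for $\ell=r=2$. In that case the criterion of \cite{DD} applies, since $-4s^3(s+8)$ cannot have $2$-adic valuation $-15$. The remaining primes are as follows.
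\begin{itemize}
\item For $j_0$ we have $P_{11}\supseteq N(11)$, by \cite[Theorem 1.6]{Zyw15} and Lemma \ref{lem:tate}(b).
\item For $\gamma_1,\dots,\gamma_5$, the mod $5$ image is $\GL_2(\F_5)$, $S_4(5)$, $N(5)$, $N_s(5)$, or has projective image $(\Z/2)^2$ \cite[Theorem 1.4]{Zyw15}. In the last case, elements of nonsquare determinant have trace $0$. But at the listed prime $p$, a twist of $E$ has ordinary or multiplicative reduction, with Frobenius trace in $\{\pm1,\pm2,\pm3\}$. So $P_5$ is one of the first four groups, by Lemma \ref{lem:tate}(b),(c).
\item The value $\gamma_6^3$ comes from $x=-154/155$ on $X_{\rm ns}^+(8)$, and $P_2\supseteq\Gamma(8)$. The group $N(8)/\Z_2^\times\Gamma(8)$ has a normal subgroup of order $3$ with quotient a $2$-group. Since $P_2$ has an element of order $3$ and $-1,2,\Delta$ are independent, $P_2=N(8)$.
\end{itemize}
Thus $(*)$ holds and $P$ contains $M_{77}=N(11)$, $M_{93}$, $M_{94}$ or $M_{130}$. In particular $X_P(\Q)$ is infinite.

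Now we apply Lemma \ref{lem:ent}. The ramification index at $r$ is divisible by $3$ in $L_3$. It is at most $2$ in $L_2$, and is $1$ in $L_5$ and $L_{11}$. When one of these last two fields exists, $v_r(\Delta)$ is odd, so its quadratic subfield differs from that of $L_2$. This gives (i). The valuation of $\Delta$ found above gives $V_2\cap U=1$. Also $\omega_3\neq\omega_5$, because $v_5(\delta)$ is even. This gives (ii), so $P$ parameterizes $E$.

\subsection{Six integral values}
These are
\[
2\cdot3^7,\quad 2^63^8,\quad 2^33^867^3,\quad 2^63^{10}17\cdot73^3,\quad \gamma_7^3,\quad \gamma_8^3,
\]
where $\gamma_7=12+10\cdot2014^2$ and $\gamma_8=12+11\cdot4154^2$. None has an isogeny. The first four have $\Delta\sim6$. For $\gamma_7$ and $\gamma_8$, the discriminant has odd valuation at $5$ and $11$ respectively. We use the following Frobenius traces, given up to sign:
\[
a_5=1\ \text{(first four)};\qquad a_{13}=6\ (\gamma_7);\qquad a_5=3,\ a_{61}=9\ (\gamma_8).
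\]

All six exceed $1728$, so $P_2=\GL_2(\Z_2)$. For $\ell\geq11$ the image is surjective by Conjecture \ref{conj}(a), by \cite{RSZB}, and by the theorem that the integral points of $X_{\rm ns}^+(11)$ are CM \cite{ST}.

For $\ell=5$, the equation $u^3(u^2+5u+40)=j$ has no integer root. This excludes $S_4(5)\supset N_s(5)$. The projective image has an element of order $4$, coming from ordinary reduction at $5$, or from $a_{13}$ in the case of $\gamma_7$. This excludes $N(5)$, so $P_5=\GL_2(\Z_5)$.

For $\ell=7$, an integral point of $X_{\rm sp}^+(7)$ has a parameter $x\in\Z$ with $x^3-4x^2+3x+1$ dividing $7$, in the coordinate of \cite{Zyw15}. These five points are CM. For the first four values, $a_5$ excludes $N(7)$, so $P_7=\GL_2(\Z_7)$. These four lie on Elkies's curve \cite{Elk}, and $P=M_{71}$ by \cite{RSZB}.

For $\gamma_7$ and $\gamma_8$ we claim that $P_3=N(3)$ and $P_7\supseteq N(7)$. This holds modulo $3$ since $\delta\not\sim1$, and modulo $7$ by \cite[Theorem 1.5]{Zyw15}. It remains to exclude four subgroups.
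\begin{itemize}
\item $N'(3)$: we have $\gamma\equiv7,8\pmod9$, and these are not values of $x^3+9x-6$.
\item $N(9)$: the class $\epsilon_3=-3\delta$ is a nonresidue at $13$ and $5$ respectively, yet the trace there is nonzero modulo $9$.
\item $N(49)$: its curve has no non-CM rational points \cite{FL}.
\item $N'(7)$: in this group, an element of projective order $8$ modulo $7$, with trace $a$ and determinant $p$, satisfies $(a^2-2p)^2-2p^2\equiv0\pmod{49}$. For $a_{13}=6$ and $a_{61}=9$ the left side is $-7\cdot34$ and $-7\cdot823$.
\end{itemize}
Hence $P\supseteq M_{125}$.

In all six cases the only fields $L_\ell$ are $L_2$ and $L_3$, with real and imaginary quadratic subfields respectively. For $\gamma_7$ and $\gamma_8$ we have $V_2\cap\langle-3,-7\rangle=1$. Also $\omega_3\neq\omega_7$, since $\delta$ is positive and prime to $3$. By Lemma \ref{lem:ent}, $P$ parameterizes $E$. This proves Proposition \ref{prop:other}. \qed

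\section{Proof of Theorems \ref{thm:main} and \ref{thm:rigid}}

If $X_{G_E^{\ag}}(\Q)$ is infinite, then $j(E)$ is not rigid. So Theorem \ref{thm:rigid} follows from Propositions \ref{prop:rigid} and \ref{prop:other}. Theorem \ref{thm:main}(a) then follows from (C1), (C2), Lemma \ref{lem:new} and the next lemma.

\begin{lemma}
The group $M_{91}$ parameterizes no elliptic curve.
\end{lemma}

\begin{proof}
By \cite{DGJ}, every rational point of $X_{M_{91}}$ lifts to $X_{M_{94}}$. Explicitly, the map between them is the $3$-isogeny from $y^2=x^3+80$ to $y^2=x^3-2160$. It sends $(4,12)$ to $(24,\pm108)$, which generates the Mordell--Weil group. So $G_E\leq M_{91}$ implies that $n(M_{94})=360$ divides $n(E)$, whereas $n(M_{91})=60$.
\end{proof}

We now show that no other family is redundant. For $i\leq138$, call $E$ a \emph{witness for $i$} if $X_{G_E^{\ag}}(\Q)$ is infinite and $M_i$ is the only one of $M_1,\dots,M_{138}$ that parameterizes $E$. Call an agreeable subgroup $M'\leq M_i$ \emph{bad} if $X_{M'}(\Q)$ is infinite and $M'\preceq M_k$ for some $k\leq138$ with $k\neq i$.

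\begin{lemma}\label{lem:hit}
There are witnesses for $i$ with infinitely many $j$-invariants if either
\begin{enumerate}
\item[(a)] $X_{M_i}$ has genus $0$, or
\item[(b)] $X_{M_i}$ has genus $1$ and has a rational point that lifts to $X_{M'}(\Q)$ for no bad $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C1), a group whose curve has infinitely many rational points has index at most $1536$. So there are finitely many bad groups. In case (b), each maps onto a coset of a finite index subgroup of $X_{M_i}(\Q)$. Hence some coset $C$ of a finite index subgroup avoids all their images. In case (a), let $C=X_{M_i}(\Q)$.

Choose a non-cuspidal point of $C$ with $v_r(j)=-e<0$ for some $r$, using Siegel's theorem in case (b). The points of $C$ with $v_r(j)=-e$ form an infinite set, which in case (a) is not thin. For these points, Mazur's theorem and Lemma \ref{lem:tate} give $P_\ell=\GL_2(\Z_\ell)$ for all $\ell>\max(37,e)$. By Goursat's lemma $W_E\supseteq\SL_2(\Z_\ell)$ for such $\ell$. So the level of $G_E^{\ag}$ is supported on a fixed finite set $\Sigma$.

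An open subgroup of $\prod_{\ell\in\Sigma}\GL_2(\Z_\ell)$ has finitely many maximal closed subgroups \cite[\S10.6]{Ser}. In case (a), it follows that $G_E^{\ag}=M_i$ outside a thin set, and then $E$ is a witness by (C1).

In case (b), combine this finiteness with the bound $1536$. Among the groups of level supported on $\Sigma$ whose curves have finitely many rational points, only finitely many are maximal. So, after discarding finitely many points, $X_{G_E^{\ag}}(\Q)$ is infinite. Then $G_E^{\ag}\preceq M_k$ for some $k\leq138$, and the choice of $C$ forces $k=i$.
\end{proof}

\begin{proposition}\label{prop:witness}
Lemma \ref{lem:hit} applies to every $i\leq138$ other than $91$.
\end{proposition}

\begin{proof}
There are $21$ curves of genus $1$ to consider. Let $M'\leq M_i$ be bad, with $M'\preceq M_k$. Then $X_{M'}\to X_{M_i}$ is unramified, so the two curves have the same cusp widths. The level of a congruence subgroup containing $-I$ is the least common multiple of its cusp widths. Hence $M_i$ and $M_k$ have the same set $S$. Moreover $[M_k,M_k]$ is conjugate into $[M_i,M_i]$, so $n(M_i)\mid n(M_k)$.

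\smallskip\noindent\emph{Sixteen curves have no bad subgroup.} For $i=77,93,94,125$, no other row of \cite[Table 4]{DHNS} meets these conditions.

For $i=124$ the candidates are $k=23,25,26,131$. Their commutator subgroups have level dividing $50$, while that of $M_{124}$ has level $20$.

For $i=134$ the candidates are $k=91,93,94$. These have genus $1$ and cusps of width $15$, so $X_{M'}$ would have cusps of width $15$. But $M_{134}\cap\SL_2(\Zhat)=[M_{134},M_{134}]$ has no element of order $2$ modulo $2$, so all its cusp widths are even.

Ten of the curves have level $16$ and index $48$. By \cite{SZ}, a genus $1$ curve of $2$-power level with infinitely many rational points has index at most $48$. So $M'=M_i$, which is not bad by (C1).

\smallskip
For the other five we exhibit a point. If $M_i$ parameterizes $E$ and the corresponding point lifts to $X_{M'}$, then $M_k$ also parameterizes $E$, and so has the type of $M_i$.

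\smallskip\noindent\emph{The cases $i=130,138$.} These groups parameterize $j=\gamma_6^3$ and $j=-2^63^323^3$, by \S\ref{ss:poles} and \S\ref{ss:known}. No other $M_k$ has either of their types.

\smallskip\noindent\emph{The cases $i=128,129$.} Consider $t=-(7/4)^6$ and the group $M=\pm G_2\cap N(3)$ from \S\ref{ss:two}, of index $36$ and genus $1$. The characters $w,4\pm y,\delta$ show that $576\mid n(M)$. The rows with $S=\{3\}$ and $576\mid n$ are $126,\dots,129$. All have index $36$, and only the last two have genus $1$. So $M$ is $M_{128}$ or $M_{129}$.

The same holds for the group of the $2$-isogenous curve. It is the other one, since the $2$-adic factors have cusp widths $(2,2,8)$ and $(4,4,4)$. These factors are the full $2$-adic images, so neither elliptic curve is parameterized by the other's group. No third row has this type.

\smallskip\noindent\emph{The case $i=97$.} Let $E=E_{16}$, which is $Y^2=X(X^2+5X+5)$ with $j=2^{11}$. By \cite{RZB}, $G_2$ has index $96$ and contains $-I$. The only odd bad prime is $5$, where inertia has order $4$ and contains $-I$. The splitting field of $X^4+5X^2+5$ is $\Q(\zeta_5)$, so this inertia group maps isomorphically onto $(G_2\cap\SL_2)/W_2$. Hence $W_2$ has index $384$ and $-I\notin W_2$.

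Let $M$ be the group of index $48$ defined by $t=z^4$, $z\sim2$ and $z^2-4z+8\sim1$. Its curve is $y^2=x^4-2x^2+2$, whose Jacobian $Y^2=X^3+4X^2-4X$ has the point $(1,1)$ of infinite order. The group $M$ contains $G_2$ with index $2$. The character of $M/G_2$ and the quartic character $\psi$ of \S\ref{ss:two} give $n(M)\geq384$. So $[M,M]$ is the preimage of $W_2$.

The only row with $S=\emptyset$, $n=384$ and $-I\notin K_k$ is $k=97$. Thus $G_2\leq M\preceq M_{97}$. If the resulting point lifted to a bad $M'$, then $M'$ would have $2$-power level and lie between $G_2$ and $M_{97}$. It would therefore have the same commutator subgroup as $M_{97}$, forcing $k=97$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Only the lower bound remains. Choose a witness for each of the $137$ indices in Proposition \ref{prop:witness}, and one of the listed rigid curves for each $i$ with $139\leq i\leq164$. We claim that no group $M$ parameterizes two of these $163$ curves.

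Suppose $M$ parameterizes a witness $E$ for $i$. Then $M^{\ag}$ contains $G_E^{\ag}$, so its curve has infinitely many rational points. By (C1), $M\preceq M_k$ for some $k\leq138$, and $k=i$ because $E$ is a witness. Every curve parameterized by $M$ is then parameterized by $M_i$. So it is neither rigid nor a witness for another index.

Finally, the $26$ rigid curves have pairwise non-conjugate groups $W_E$, by Proposition \ref{prop:rigid}. So $M$ parameterizes at most one of them.
\end{proof}

\begin{remark}\label{rem:explained}
Theorem 4 of \cite{DHNS}, that all rational points are explained by geometry, is proved there from the incomplete list. The gap is easily filled. The curves in rows $161,\dots,164$ give points on $X_{M_i}$ for $i=124,124,37,5$ respectively, and in each case $n(E)=2n(M_i)$. So $G_E$ has index $2$ in $G_E[M_i,M_i]$, which is normal in $M_i$ with abelian quotient. Their points are therefore explained by two successive abelian lifts from $X_{M_i}$, followed by push-forward.
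\end{remark}

\section{Proof of Theorem \ref{thm:nf}}\label{sec:nf}

Assume (b). Then $G_E$ contains a conjugate of $H\cap\SL_2(\Zhat)$, and $\det G_E=D_F$ has index dividing $d$. This gives (a).

Assume (a). The group $\SL_2(\Zhat)$ is topologically finitely generated, so $W=G_E\cap\SL_2(\Zhat)$ takes finitely many values. Let $M=G_E^{\ag}$. By \cite[Lemma 4.1]{Zyw25}, we have $[M,M]=[G_E,G_E]$, and the level of $M$ is bounded in terms of the level of this group. It contains the open subgroup $[W,W]$, so only finitely many pairs $(M,W)$ occur.

For each pair, let $H$ be one of the groups $G_E$ giving rise to it. Then $M/H$ is finite abelian. Embed it in $(\Q/\Z)^m$ and put
\[
A=\{a\in(\Q/\Z)^m: da\in M/H\}.
\]
These triples $(H,M,A)$ form the list.

Now let $E/F$ give rise to $(M,W)$. The map $G_E\to M/H$ kills $W$, so it equals $\psi_0\circ\det$ for a character $\psi_0\colon D_F\to M/H$. As in \cite[(1.1)]{Zyw25}, we have
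\[
G_E=\{g\in M:\det g\in D_F,\ gH=\psi_0(\det g)\}.
\]
Indeed, the right side contains $G_E$, and has the same determinant and the same intersection with $\SL_2(\Zhat)$. Since $(\Q/\Z)^m$ is divisible, $\psi_0$ extends to a continuous character $\psi$ of $\Zhat^\times$. The index of $D_F$ divides $d$, so $\psi$ takes values in $A$. Let $\overline\psi$ be its composite with $A\to\overline A$.

Let $x\in X_M(F)$ be the point given by $E$. We normalize the torsor structure so that $\Gal_F$ acts on the fiber of $Y$ over $x$ through $\rho_E$, that is, through $\overline\psi|_{\Gal_F}$. Then $x$ lifts to an $F$-point of the twist $Y^{\overline\psi}$. Because $\overline\psi$ is a character of $\Gal_\Q$, this twisting commutes with restriction of scalars:
\[
Y^{\overline\psi}(F)=(\Res_{F/\Q}Y_F)^{\overline\psi}(\Q).
\]
The image $v\in Z_F(\Q)$ of the lifted point has $j(v)=j(E)$ and $\psi_v=\overline\psi$. This proves (b). \qed

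\end{document}
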